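# Marked blocks and a ruler: a short proof that Prompt-LTL delay games are 3EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Zimmermann proved that solving Prompt-LTL delay games is 3EXPTIME-complete, with tight triply-exponential bounds on the lookahead and on the scope of the prompt operator. We give a simpler proof of all these statements. For the upper bounds, we measure promptness in the same blocks that model the lookahead, so that one pumping argument bounds both. For the lower bounds, the input player writes a plain Turing machine computation, and the output player points out an error by writing a binary counter alongside it. This one construction gives all three lower bounds.

## 1. The theorem

### Definitions

Prompt-LTL formulas [9] are built from literals using $\wedge,\vee,\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf R$ and the prompt operator $\mathsf F_P$. They are evaluated with respect to a bound $k\in\mathbb N$. The formula $\mathsf F_P\psi$ holds at position $i$ if $\psi$ holds at some $j\in[i,i+k]$, and the other operators have their usual meaning. We write $(w,k)\models\varphi$ if $\varphi$ holds at position $0$ of $w$.

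Formulas without $\mathsf F_P$ are LTL formulas. On these we freely use $\neg,\to,\leftrightarrow$ and exclusive or, $\oplus$. As in [8], the size $|\varphi|$ is the number of distinct subformulas.

Partition the propositions of $\varphi$ into inputs $I$ and outputs $O$, and put $\Sigma_I=2^I$ and $\Sigma_O=2^O$. A *delay function* is a map $f\colon\mathbb N\to\mathbb N\setminus\{0\}$. In round $i=0,1,\dots$ of the game $\Gamma_f(\varphi,k)$, Player I (he) appends $f(i)$ letters to a word over $\Sigma_I$. Then Player O (she) appends one letter to a word over $\Sigma_O$. She wins if the letterwise union $w$ of the two infinite words satisfies $(w,k)\models\varphi$.

We omit $k$ for LTL formulas. *Constant lookahead $\ell$* means that $f(0)=\ell$ and $f(i)=1$ for $i>0$. Write $E(n)=2^{2^{2^n}}$.

**Theorem (Klein and Zimmermann [8]).**

**(A)** Given a Prompt-LTL formula $\varphi$, one can decide in 3EXPTIME whether Player O wins $\Gamma_f(\varphi,k)$ for some $f$ and $k$. If she does, then she wins with a constant lookahead and a bound that are both at most $E(O(|\varphi|))$.

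**(B)** The problem is 3EXPTIME-hard, already for LTL.

**(C)** For each $n\ge1$ there is an LTL formula $\varphi_n$ of size $O(n)$ such that Player O wins $\Gamma_f(\varphi_n)$ for some $f$, but Player I wins whenever $f(0)\le E(n)$.

**(D)** For each $n\ge1$ there is a Prompt-LTL formula $\varphi'_n$ of size $O(n)$ such that Player O wins $\Gamma_f(\varphi'_n,k)$ for some $f$ and $k$, but Player I wins for every $f$ and every $k\le E(n)$.

This covers Theorems 1–4 and Corollary 1 of the arXiv version of [8], where the sizes in (C) and (D) are stated as $O(n^2)$.

### Previous work and credit

Delay games were introduced by Hosch and Landweber [6]. Holtmann, Kaiser and Thomas [5] solved them for deterministic parity automata by classifying input blocks according to their effect on the automaton. Klein and Zimmermann [7] obtained optimal bounds in that setting. Zimmermann [16] extended the method to automata with costs, and Winter and Zimmermann [15] developed it into a general framework for upper bounds. The LTL results were later transferred to games under delayed control [4]. To my knowledge, [8] contains the only previous proof of the whole theorem.

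I reuse the following ideas and prove everything that is needed about them.

- Block types and pumping come from [5, 7, 15, 16].
- Replacing a numerical bound by a condition on marked intervals is the idea of the alternating-color technique [9]. See also [2].
- Counters as yardsticks go back to [12, 13], and appear in a game setting in [1].
- Repeating a configuration while waiting for Player O comes from [7].
- Letting Player I challenge a single bit position comes from [8].

### What is new

**Neither player chooses the marks.** In [8], Player O chooses a coloring, and one must show that she changes color often enough. This takes an automaton that tracks color changes, a positional strategy, and a second pumping argument on that strategy. Here the marks are the block boundaries, and all three steps disappear. Pumping a block makes it long enough for $f$ and for $k$ at once.

**Player O writes the counter.** In the hardness proof of [8], Player I annotates his computation with two levels of addresses. He must obey five further format conditions, and there are separate protocols for disputing addresses and cell contents. The bounds (C) and (D) come from a different construction, based on "bad $j$-pairs". Here Player I writes one tape cell per position, with no addresses. Player O writes a counter only when she wants to measure the distance to an error. The result is a single formula $\mathit{Err}$, and the three lower bounds use the winning conditions

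$$\mathit{Err}\vee\neg\mathit{Obey}\vee\mathsf G\neg\mathit{acc},\qquad \mathit{Err}\vee\bigl(o\leftrightarrow(\mathit{acc}\triangleright y)\bigr),\qquad \mathit{Err}\vee\mathsf F_P\,\mathit{acc},$$

whose ingredients are defined below.

### Standard facts

No result on delay games or Prompt-LTL is assumed. We use three facts, on all of which [8] also relies.

- **(F1)** An LTL formula $\psi$ can be translated into a complete deterministic parity automaton, with size and construction time $2^{2^{O(|\psi|)}}$ [11, 14]. A run accepts if the largest priority seen infinitely often is even.
- **(F2)** A parity game with $V$ vertices and $c$ priorities can be solved in time $V^{O(c)}$ [10].
- **(F3)** Every language in 3EXPTIME is decided by an alternating one-tape Turing machine whose computations on an input $\xi$ all halt and use at most $2^{2^{p(|\xi|)}}$ cells, for some polynomial $p\ge1$ [3].

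## 2. The upper bounds

Let $\#$ be a fresh proposition, called a *mark*. Obtain the LTL formula $\varphi^\#$ from $\varphi$ by recursively replacing each subformula $\mathsf F_P\psi$ with

$$\neg\#\ \mathsf U\ \bigl(\psi^\#\vee\mathsf X(\neg\#\ \mathsf U\ \psi^\#)\bigr).$$

This formula holds at $i$ if and only if $\psi^\#$ holds at some $j\ge i$ such that $[i,j)$ contains at most one mark. We have $|\varphi^\#|=O(|\varphi|)$.

**Lemma 1.** Cut an infinite word $w$ into nonempty finite blocks. Let $w^\#$ be $w$ with the first position of each block marked.

1. If all blocks have length at least $k$ and $(w,k)\models\varphi$, then $w^\#\models\varphi^\#$.
2. If all blocks have length $d$ and $w^\#\models\varphi^\#$, then $(w,2d)\models\varphi$.

*Proof.* In case 1, every interval of at most $k$ positions contains at most one mark. In case 2, every interval with at most one mark has fewer than $2d$ positions. All operators are monotone, so both implications follow, at every position, by induction on the formula. ∎

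By (F1), take a deterministic parity automaton $\mathcal A$ for $\varphi^\#$. Let $Q$ be its set of states, $q_0$ its initial state, $\delta$ its transition function, $\Omega$ its priority function, and $C=\Omega(Q)$.

Let $u\in\Sigma_I^+$ and $v\in\Sigma_O^{|u|}$. Run $\mathcal A$ from a state $q$ on the letterwise union of $u$ and $v$, **with the first position marked**. If the run ends in $q'$, and $c$ is the largest priority of a state it enters, we say that $(u,v)$ *realizes* $(q,c,q')$. The *type* of $u$ is

$$\tau(u)=\{(q,c,q') : (u,v)\text{ realizes }(q,c,q')\text{ for some }v\}.$$

For a letter $a\in\Sigma_I$, the type of $ua$ depends only on $\tau(u)$ and $a$:

$$\tau(ua)=\{(q,\max(c,\Omega(r)),r) : (q,c,q')\in\tau(u),\ b\in\Sigma_O,\ r=\delta(q',a\cup b)\}.\tag{1}$$

Put $d=2^{|Q|^2|C|}+1$, and let $T$ be the set of types of words of length $d$. Such a word has two distinct nonempty prefixes of the same type. By (1), repeating the factor between them preserves the type of the word. Hence **every type in $T$ is the type of arbitrarily long words**.

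Define a delay-free game $\mathcal G$ as follows. Player I first picks $\tau_0\in T$. In round $i=0,1,\dots$, he picks $\tau_{i+1}\in T$. Then Player O picks a triple $(q_i,c_i,q_{i+1})\in\tau_i$ that starts in the current state $q_i$. Such a triple exists because $\mathcal A$ is complete. She wins if $\limsup_i c_i$ is even.

If blocks $(u_i,v_i)$ realize the triples of a play, then $\limsup_i c_i$ is the largest priority that $\mathcal A$ sees infinitely often on their marked concatenation $w^\#$. Therefore

$$\text{Player O wins the play}\iff w^\#\models\varphi^\#.\tag{2}$$

**Lemma 2.** If Player O wins $\Gamma_f(\varphi,k)$ for some $f$ and $k$, then she wins $\mathcal G$. If she wins $\mathcal G$, then she wins the delay game with constant lookahead $2d$ and bound $2d$.

*Proof.* Let $\sigma$ be a winning strategy for her in $\Gamma_f(\varphi,k)$. Its first $\ell$ output letters are determined by the first $g(\ell)=f(0)+\dots+f(\ell-1)$ input letters. Whenever Player I picks $\tau_i$ in $\mathcal G$, she chooses a word $u_i$ of type $\tau_i$ with

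$$|u_i|\ge\max\bigl(k,\ g(|u_0\cdots u_{i-1}|)\bigr).$$

In round $i$ she knows $u_0\cdots u_{i+1}$. This word determines the block $v_i$ that $\sigma$ outputs at the positions of $u_i$. She plays the triple that $(u_i,v_i)$ realizes from $q_i$. The blocks form an outcome $w$ of $\sigma$, so $(w,k)\models\varphi$. By Lemma 1.1 and (2), she wins the play of $\mathcal G$.

Now suppose that she has a winning strategy in $\mathcal G$. In the delay game with constant lookahead $2d$, she cuts the input into blocks $u_0,u_1,\dots$ of length $d$ and feeds their types to that strategy. When she must begin output block $i$, in round $id$, she knows $u_0\cdots u_{i+1}$. The strategy therefore supplies a triple $(q_i,c_i,q_{i+1})\in\tau(u_i)$. She outputs a block $v_i$ such that $(u_i,v_i)$ realizes it. By (2) and Lemma 1.2, the outcome satisfies $\varphi$ with bound $2d$. ∎

**Proof of (A).** By (F1), $2d\le E(O(|\varphi|))$, so Lemma 2 gives both bounds. It also reduces the decision problem to solving $\mathcal G$.

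Compute $T$ from the set of types of single letters by applying (1) $d-1$ times. Each intermediate set has fewer than $d$ elements. The game $\mathcal G$ is a parity game with an initial vertex, vertices $(q,\tau,c)$ of priority $c$ for Player I, and vertices $(q,\tau,\tau')$ of priority $0$ for Player O. Its size is polynomial in $d$. By (F2), it can be solved in time $d^{O(|C|)}\le E(O(|\varphi|))$. ∎

## 3. A formula that detects false computations

Fix $n\ge1$, and put $m=2^n$ and $N=m2^m$. We use the abbreviation

$$\alpha\triangleright\psi\ :=\ \neg\alpha\ \mathsf U\ (\alpha\wedge\psi).$$

It says that $\alpha$ holds now or later, and that $\psi$ holds at the first such position.

### The ruler

The *ruler* $\rho$ is the following infinite word over output propositions $b_0,\dots,b_{n-1},x$. It consists of *rows* of length $m$, numbered from $0$. At position $i$, the bits $b_j$ spell the *column* $i\bmod m$, with $b_0$ least significant. Along row $r$, the values of $x$ spell $r\bmod 2^m$, most significant digit first. Thus all-zero rows begin exactly at the multiples of $N$.

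Player O has a further proposition $s$ to announce the start of a ruler. Player I has propositions $z_0,\dots,z_{n-1}$ to name one column for inspection. Define

$$
\begin{aligned}
\mathit{first}&:=\textstyle\bigwedge_j\neg b_j,\\
\mathit{inc}&:=\textstyle\bigwedge_j\bigl(\mathsf Xb_j\leftrightarrow(b_j\oplus\bigwedge_{i<j}b_i)\bigr),\\
\mathit{tick}&:=\mathit{first}\wedge\neg x\wedge\mathsf X(\neg x\ \mathsf U\ \mathit{first}),\\
\mathit{new}&:=x\oplus\mathsf X(x\ \mathsf U\ \mathit{first}),\\
\mathit{col}&:=\textstyle\bigwedge_j(b_j\leftrightarrow\mathsf{FG}z_j),\\
\mathit{Ruler}&:=\mathit{tick}\wedge\mathsf G\,\mathit{inc}\wedge\mathsf G\bigl(\mathit{col}\to(\mathit{new}\leftrightarrow\mathsf X(\mathit{col}\triangleright x))\bigr).
\end{aligned}
$$

The conjunctions $\bigwedge_{i<j}b_i$ are subformulas of one another, so $\mathit{Ruler}$ has size $O(n)$.

The formula $\mathit{first}\wedge\mathsf G\,\mathit{inc}$ holds at $t$ exactly when the bits $b_j$ from $t$ on are those of $\rho$. In that case the other formulas have the following meanings from $t$ on.

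- $\mathit{tick}$ holds exactly at the beginnings of all-zero rows.
- $\mathit{new}$ is the value that the current digit takes when its row is incremented modulo $2^m$. Indeed, a digit flips if and only if all later digits of its row are $1$.
- $\mathit{col}$ holds exactly at the positions of one column, however Player I plays. This is because the truth value of $\mathsf{FG}z_j$ is the same at all positions.

So $\mathit{Ruler}$ says that the columns are numbered correctly, the first row is zero, and every increment is correct in the inspected column.

**Lemma 3.**

1. If Player O writes $\rho$ from position $t$ on, then $\mathit{Ruler}$ holds at $t$. From $t$ on, $\mathit{tick}$ holds exactly at $t,t+N,t+2N,\dots$.
2. For every $f$, Player I has a strategy for the $z_j$ that guarantees the following. If $s$ first holds at $t$ and $\mathit{Ruler}$ holds at $t$, then Player O writes $\rho$ from $t$ on.

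*Proof.* Part 1 follows from the meanings above.

For part 2, Player I keeps all $z_j$ false until he has seen the first $s$, say at $t$, and the first deviation from the copy of $\rho$ starting there, say at $t+i$. From then on he spells $i\bmod m$ with the $z_j$ forever.

Suppose that such a deviation occurs and that $\mathit{Ruler}$ holds at $t$. The columns and the first row are correct, so the deviation is in $x$, and $i\ge m$. The preceding row agrees with $\rho$. Hence the increment is wrong in column $i\bmod m$. This is the inspected column, a contradiction. ∎

### Computations

Fix a one-tape Turing machine $M$ in which each state is either *deterministic* or *branching*. A transition from a branching state changes only the state. Halting states are deterministic and repeat their configuration forever. Any machine can be put in this form without using more space, by first making each choice and then executing it.

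Fix an input on which $M$ uses at most $2^{2^n}$ cells. Since $2^{2^n}\le N-3$, we can write configurations as words of length $N-1$ whose first and last cells are blank and never visited. The alphabet $\Lambda$ consists of the tape symbols and, for the cell under the head, pairs of a state and a tape symbol. The initial configuration is a word $w=w_0\cdots w_{\ell-1}$ followed by blanks $\square$. Here $w$ consists of one blank followed by the input, with the head on its first cell.

Let $\Delta\subseteq\Lambda^4$ contain $(\alpha,\beta,\gamma,\beta')$ if a cell holding $\beta$, between neighbors $\alpha$ and $\gamma$, may hold $\beta'$ after one step. A choice affects only the head cell. So updating every cell of a configuration according to $\Delta$ yields exactly its successor configurations.

Call $a\in\Lambda^\omega$ a *computation* if it is a concatenation of successive configurations, starting with the initial one. This holds if and only if

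$$a_0\cdots a_{N-1}=w\,\square^{N-\ell}\tag{3}$$

and, for every $t\ge0$,

$$(a_t,a_{t+1},a_{t+2},a_{t+N})\in\Delta.\tag{4}$$

Indeed, (3) fixes the initial configuration and the first blank of the next one. Position $t+N$ is the same tape cell as position $t+1$, one configuration later. A window that crosses the border between two configurations sees a blank there, as it would on the tape. The equivalence follows by induction on the configurations.

Give Player I further propositions whose valuations denote the letters of $\Lambda$, with every valuation denoting some letter. He thus writes a word $a\in\Lambda^\omega$, and we may use letters as propositional formulas. Define

$$
\begin{aligned}
\mathit{Init}&:=w_0\wedge\mathsf X\bigl(w_1\wedge\cdots\wedge\mathsf X(w_{\ell-1}\wedge\mathsf X(\square\ \mathsf U\ \mathit{tick}))\cdots\bigr),\\
\mathit{Step}&:=\textstyle\bigvee_{(\alpha,\beta,\gamma,\beta')\in\Delta}\bigl(\alpha\wedge\mathsf X\beta\wedge\mathsf{XX}\gamma\wedge\mathsf X(\mathit{tick}\triangleright\beta')\bigr),\\
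\mathit{Err}&:=(s\wedge\mathit{Ruler}\wedge\neg\mathit{Init})\ \vee\ \bigl(s\triangleright(\mathit{Ruler}\wedge\neg\mathit{Step})\bigr).
\end{aligned}
$$

For fixed $M$, the formula $\mathit{Err}$ has size $O(n+\ell)$. It can be written out in time polynomial in $n+\ell$.

**Lemma 4.**

1. If $f(0)>N$, Player O has a strategy for $s$, $x$ and the $b_j$ under which $\mathit{Err}$ holds whenever $a$ is not a computation.
2. For every $f$, Player I has a strategy for the $z_j$ under which $\mathit{Err}$ fails whenever $a$ is a computation.

*Proof.* Suppose that $\rho$ is written from position $t$ on. By Lemma 3.1, $\mathit{Step}$ holds at $t$ if and only if (4) holds for $t$. If $t=0$, then also $\mathit{Init}$ holds if and only if (3) does.

For part 1, Player O knows $a_0\cdots a_{t+N}$ in round $t$. She checks (3) in round $0$, and she checks (4) for $t$ in round $t$. She keeps $s$ false until a check fails. In that round she sets $s$ and starts writing $\rho$. Then $\mathit{Err}$ holds.

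For part 2, Player I uses the strategy of Lemma 3.2. If $\mathit{Err}$ holds, then $\mathit{Ruler}$ holds at the first $s$, so $\rho$ is written from there on. Thus (3) or (4) fails, and $a$ is not a computation. ∎

## 4. The three lower bounds

Each winning condition below has the form $\mathit{Err}\vee\psi$, and the players use the strategies of Lemma 4 on the propositions named there. So Player O, given $f(0)>N$, only needs to ensure $\psi$ when $a$ is a computation. Player I only needs to write a computation and falsify $\psi$.

Let $\mathit{acc}$ be the propositional formula saying that the current letter carries the accepting state. Let $o$ be a fresh output proposition and $y$ a fresh input proposition.

### Proof of (C) and (D)

Take a fixed deterministic machine that, on input $1^n$, lays out a binary counter with $2^{2^n}+1$ digits, runs through all its values, and accepts. It takes more than $E(n)$ steps and uses at most $2^{2^{n+c}}$ cells, for a constant $c$. Build $\mathit{Err}$ with $n+c$ in place of $n$.

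There is exactly one computation. Let $h$ be its first position satisfying $\mathit{acc}$, so that $h>E(n)$. Put

$$\varphi_n:=\mathit{Err}\vee\bigl(o\leftrightarrow(\mathit{acc}\triangleright y)\bigr),\qquad\varphi'_n:=\mathit{Err}\vee\mathsf F_P\,\mathit{acc}.$$

Both formulas have size $O(n)$.

On the computation, the second disjunct of $\varphi_n$ says that $o$ at position $0$ equals $y$ at position $h$. If $f(0)>\max(N,h)$, Player O sees that value of $y$ in round $0$, copies it, and wins. If $f(0)\le E(n)$, Player I sees her first letter before he writes position $h$. He writes the computation, chooses the opposite value for $y$, and wins. This proves (C).

On the computation, the second disjunct of $\varphi'_n$ says that $h\le k$. So Player O wins if $f(0)>N$ and $k=h$, while Player I wins for every $f$ if $k\le E(n)$. This proves (D). ∎

### Proof of (B)

Take a language in 3EXPTIME, an alternating machine $M$ for it as in (F3), and an input $\xi$. Put $n=p(|\xi|)$. We may assume that $M$ has the form used in Section 3, and that each branching state is existential or universal with two successor states. Call a configuration *good* if $M$ accepts from it, and *bad* otherwise.

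Player I must be able to wait for his opponent's choices. For each universal state $q$, with successors $q^0$ and $q^1$, replace the transitions from $q$ by

$$q\to q_{\rm wait},\qquad q_{\rm wait}\to q_{\rm wait}\mid q_{\rm left}\mid q_{\rm right},\qquad q_{\rm left}\to q^0,\qquad q_{\rm right}\to q^1.$$

These transitions change only the state, so the space bound is unaffected. Build $\mathit{Err}$ for the resulting machine and the input $\xi$.

Let $\mathit{ask}$, $\mathit{left}$ and $\mathit{right}$ say that the current letter carries, respectively, a universal state of $M$, a state $q_{\rm left}$, or a state $q_{\rm right}$. Put

$$\mathit{Obey}:=\mathsf G\bigl(\mathit{ask}\to(o\leftrightarrow(\neg\mathit{left}\ \mathsf U\ \mathit{right}))\bigr),\qquad\varphi:=\mathit{Err}\vee\neg\mathit{Obey}\vee\mathsf G\neg\mathit{acc}.$$

On a computation in which every wait ends, $\mathit{Obey}$ says that each universal choice is the one selected by $o$ at the corresponding $\mathit{ask}$ position. The formula $\varphi$ is computable from $\xi$ in polynomial time.

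*If $M$ rejects $\xi$, then Player O wins with constant lookahead $N+1$.* At an $\mathit{ask}$ position she sees the whole current configuration. If it is bad, she uses $o$ to select a bad successor.

Suppose that $a$ is a computation and that $\mathit{Obey}\wedge\mathsf F\,\mathit{acc}$ holds. Then every wait ends, and her selections are followed. The initial configuration is bad, and all successors of a bad deterministic or existential configuration are bad. So every configuration of $M$ in $a$ is bad, which contradicts $\mathsf F\,\mathit{acc}$.

*If $M$ accepts $\xi$, then Player I wins for every $f$.* He writes a computation, choosing a good successor at each existential configuration. After a universal configuration whose head is at position $t$, he repeats the waiting configuration until round $t$ has been played. He then follows the choice given by $o$ at $t$. Thus every wait ends and $\mathit{Obey}$ holds.

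All successors of a good deterministic or universal configuration are good, so he writes only good configurations of $M$. Since $M$ always halts, he reaches the accepting state. Hence $\varphi$ fails.

So Player O wins $\Gamma_f(\varphi)$ for some $f$ if and only if $M$ rejects $\xi$. As 3EXPTIME is closed under complement, this proves (B) and completes the proof of the theorem. ∎
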